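\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\ite}{\mathit{ite}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\key}{\mathit{key}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\lft}{\mathit{left}}
\newcommand{\rght}{\mathit{right}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}

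\title{Deciding Equivalence of Recursive Heap Definitions\\ in Frame Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frame Logic (FL) gives every heap specification a uniquely determined support, and uses guarded choice to keep supports tight. We show that this discipline makes \emph{equivalence} of recursive specifications decidable in a fragment where entailment is not. The fragment consists of definitions built from guarded choice and separation. They may traverse any number of lists and trees at unrelated speeds, recurse non-linearly, and test data in a decidable background theory. One of the two specifications must be \emph{stratified}, meaning that no recursive call receives two pointers into the same argument. Under the same conditions, one can decide whether a formula is the weakest tightest precondition of a program block without loops or allocation, although one cannot decide whether it is a valid precondition. The underlying theorem extends the Harju--Karhum\"aki theorem on multitape automata from words to trees. Its proof embeds trees in a polycyclic group and gives a zero test for non-linear recursive equations over such groups.
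\end{abstract}

\section{Introduction}\label{sec:intro}

Specifications of heap-manipulating programs rely on recursive definitions, and verifying a program requires relating one such definition to another. This is undecidable in general, even for symbolic heaps in separation logic~\cite{antonopoulos,reynolds}. One response is to restrict definitions until they become expressible in monadic second-order logic over heaps of bounded treewidth~\cite{irs}. This excludes relational properties such as ``these two trees are equal''. Another response is to allow arbitrary definitions and unfold them~\cite{natural,focomplete}. This is complete only for a first-order relaxation of the semantics, and the remaining gap must be closed with inductive lemmas~\cite{fossil}.

Frame Logic (FL), introduced by Murali, Pe\~na, L\"oding, and Madhusudan~\cite{fl}, extends first-order logic with recursive definitions by an operator $\Sp(\cdot)$ that returns the \emph{support} of a formula. A formula has exactly one support, and definitions branch using an if-then-else whose guard selects the part of the heap that matters. These choices were made with automation in mind. In this paper we ask whether they yield a \emph{decision procedure}, for the true least fixpoint semantics, beyond the reach of monadic second-order logic.

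Our main result is that they do, provided that we ask about equivalence. We consider \emph{separating} definitions, which use guarded choice and combine their parts with disjoint supports. We prove that one can decide whether two separating formulas describe the same heaplets, as long as one of them is \emph{stratified} (Theorem~\ref{thm:main}). Stratification forbids a recursive call from receiving two pointers that were obtained from the same argument. Lists, list segments, trees, equality and mirroring of trees, and ``the length of $x$ is the sum of the lengths of $y$ and $w$'' all have stratified definitions. The two formulas need not have similar recursions, and one may run arbitrarily far ahead of the other on any argument.

Entailment between stratified formulas is undecidable, and hence so is validity of Hoare triples. However, the program logic of FL is organized around \emph{weakest tightest preconditions}, which are defined by an equality between sets of configurations. Our second result is that being the weakest tightest precondition of a block without loops or allocation is decidable (Theorem~\ref{thm:wtp}).

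Even for lists over finite data, our problem contains equivalence of deterministic multitape automata. These automata go back to Rabin and Scott~\cite{rabinscott}, and their equivalence problem remained open until the work of Harju and Karhum\"aki~\cite{hk}. That solution is linear algebra over a division ring, and it uses the fact that a run is a sequence. On trees, runs branch and the equations become non-linear. We prove the tree version, with multiplicities and with data (Theorem~\ref{thm:grammar}).

The proof has three steps. First, since a separating formula reads each cell once, its heaplets are faithfully recorded by a power series, and recursive definitions become polynomial equations between series and their \emph{shifts} along pointers. Second, these shifts generate a free monoid, for which the usual finite basis arguments fail. We therefore embed the tree in a \emph{polycyclic} group, which is large enough to contain a free monoid and small enough to satisfy a basis theorem. Third, we show that every true identity between solutions of such equations has a finite proof by induction on the size of the heaplet, so that searching for a proof and for a counterexample in parallel always terminates.

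\smallskip
\noindent Our contributions are the following:
\begin{itemize}
\item A decision procedure for equivalence of separating FL formulas, one of which is stratified, and for checking weakest tightest preconditions.
\item Decidability of multiplicity equivalence for multitape tree automata, in the form of weighted synchronous tree substitution grammars.
\item A zero test for contracting polynomial equations over poly-$\Z$ groups.
\end{itemize}

Section~\ref{sec:background} recalls FL. Section~\ref{sec:fragment} defines the fragment and states the main theorem, and Section~\ref{sec:grammars} reduces it to a theorem on grammars. Section~\ref{sec:zero} develops the zero test, and Section~\ref{sec:proofs} uses it to prove the theorem on grammars. Section~\ref{sec:programs} treats programs. Section~\ref{sec:discussion} discusses the limits of the result, Section~\ref{sec:related} discusses related work, and Section~\ref{sec:conclusions} concludes.

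\section{Background: Frame Logic}\label{sec:background}

We recall the part of FL~\cite{fl} that we need. We write $[k]$ for $\{1,\dots,k\}$.

The signature has a foreground sort of locations, mutable pointer fields $f_1,\dots,f_d$, and a mutable data field $\key$. The field $\key$ takes values in a fixed background structure with domain $D$, and several data fields can be modeled using tuples. We assume that every element of $D$ is denoted by a ground term, and that satisfiability of quantifier-free formulas in the structure is decidable. Linear integer arithmetic is an example. There is a finite set $V$ of \emph{program variables} of location sort, which includes $\nil$. A model $M$ interprets the fields as total functions and gives values to the program variables. We call these values the \emph{named} locations.

Every formula $\alpha$ has a support $\Sp(\alpha)$, a set of locations. Supports are the least solution of the following equations.
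\begin{itemize}
\item The support of an atomic formula consists of the locations to which it applies a field. In particular, $\top$, $\bot$, and $x=y$ have empty support. A subterm $\Sp(\alpha)$ contributes $\Sp(\alpha)$.
\item The support of $\alpha\wedge\beta$, and of $\alpha\vee\beta$, is $\Sp(\alpha)\cup\Sp(\beta)$.
\item The support of $\ite(\gamma:\alpha,\beta)$ is that of $\gamma$ together with that of the branch selected by $\gamma$.
\item The support of $\exists y: y=f_i(x).\,\alpha$ is $\{x\}$ together with the support of $\alpha$ at $y=f_i(x)$.
\item The support of $R(\bar x)$, for a definition $R(\bar x):=\rho_R(\bar x)$, is that of $\rho_R(\bar x)$.
\end{itemize}
Once supports are fixed, recursive definitions receive their least fixpoint semantics. We write $\alpha*\beta$ for $\alpha\wedge\beta\wedge\Sp(\alpha)\cap\Sp(\beta)=\emptyset$, which is the macro $\mathit{Star}$ of~\cite{fl}. We write $\acc(x)$ for $\key(x)=\key(x)$, a true formula with support $\{x\}$.

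A \emph{configuration} is a pair $(M,H)$, where $H$ is the set of allocated locations. It is a \emph{tight model} of $\alpha$ if $M\models\alpha$ and $H$ is the support of $\alpha$ in $M$. A triple $\{\alpha\}S\{\beta\}$ is valid if $S$, started in a tight model of $\alpha$, does not fault and can end only in tight models of $\beta$.

\begin{definition}
We say that $\alpha$ \emph{entails} $\beta$ if every tight model of $\alpha$ is a tight model of $\beta$. The formulas are \emph{equivalent}, written $\alpha\simeq\beta$, if they have the same tight models.
\end{definition}

Equivalent formulas are interchangeable as preconditions and postconditions. The notion of equivalence in~\cite{fl} also compares supports in models where both formulas are false, which has no effect on triples.

\section{Separating Definitions}\label{sec:fragment}

\subsection{Syntax}

A \emph{local variable} is a parameter of a definition or a bound variable, and we assume that bound variables are fresh. Below, $x$ and the arguments of calls range over local and program variables, $v$ ranges over $V$, and $\theta$ is a quantifier-free background formula.
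\[
\begin{array}{rrcl}
\text{Bodies:}&\varphi&::=&\bot\;\mid\;\ite(\gamma:\varphi,\varphi)\;\mid\;\exists y:y=f_i(x).\,\varphi\;\mid\;\psi\\[2pt]
\text{Leaves:}&\psi&::=&\acc(x_1)*\dots*\acc(x_m)*R_1(\bar y_1)*\dots*R_n(\bar y_n)\\[2pt]
\text{Guards:}&\gamma&::=&x=v\;\mid\;\theta(\key(x_1),\dots,\key(x_j))
\end{array}
\]
The leaf with $m=n=0$ is $\top$. We say that a leaf \emph{reads} $x_1,\dots,x_m$. We impose three conditions on each leaf and on the path through the body that leads to it.
\begin{itemize}
\item[(S1)] The leaf reads every variable to which a field is applied on the path.
\item[(S2)] No local variable occurs twice in the leaf, and no term $f_i(x)$ is bound twice on the path.
\item[(S3)] In the body of a definition, a leaf that contains a call reads at least one variable.
\end{itemize}
A \emph{separating formula} is a body without parameters, together with finitely many mutually recursive definitions whose right-hand sides are bodies.

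The \emph{origin} of a parameter or program variable is the variable itself. A variable bound by $y=f_i(x)$ has the same origin as $x$. A call \emph{forks} if two of its arguments are bound variables with the same origin.

\begin{definition}
A separating formula is \emph{stratified} if no forking call lies on a cycle of its call graph.
\end{definition}

\begin{example}\label{ex:defs}
In this example, an argument $f(x)$ abbreviates a variable that is bound just before the leaf, and $\mathit{both}(x,y:\varphi)$ abbreviates $\ite(x=\nil:\ite(y=\nil:\top,\bot),\ite(y=\nil:\bot,\varphi))$.
\begin{align*}
\mathit{lseg}_v(x):={}&\ite(x=v:\top,\ \acc(x)*\mathit{lseg}_v(\nxt(x)))\\
\mathit{same}(x,y):={}&\mathit{both}(x,y:\acc(x)*\acc(y)*\mathit{same}(\nxt(x),\nxt(y)))\\
\mathit{sum}(x,y,w):={}&\ite(y=\nil:\rho_{\mathit{same}}(x,w),\ \ite(x=\nil:\bot,\\
&\quad\acc(x)*\acc(y)*\mathit{sum}(\nxt(x),\nxt(y),w)))\\
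\mathit{eq}(x,y):={}&\mathit{both}(x,y:\ite(\key(x)=\key(y):\acc(x)*\acc(y)*{}\\
&\quad\mathit{eq}(\lft(x),\lft(y))*\mathit{eq}(\rght(x),\rght(y)),\ \bot))\\
\mathit{twins}(x):={}&\acc(x)*\mathit{eq}(\lft(x),\rght(x))
\end{align*}
We write $\mathit{list}$ for $\mathit{lseg}_{\nil}$. Only the call in $\mathit{twins}$ forks, and it is not recursive, so all these definitions are stratified. The equivalence $\mathit{sum}(x,y,w)\simeq\mathit{sum}(x,w,y)$ expresses commutativity of addition. Its two sides pair up different cells, and they drift arbitrarily far apart on $y$ and on $w$. \qed
\end{example}

\subsection{Design Decisions}

Guarded choice ensures that a formula can be evaluated on a model in only one way. Separation ensures that a successful evaluation reads no cell twice. Together, they let us replace a set of heaplets by a sum in which each heaplet occurs exactly once. Equality of sets then becomes an algebraic identity, whereas inclusion of sets does not. Section~\ref{sec:discussion} shows that a single unguarded disjunction, or a single non-separating conjunction, makes equivalence undecidable.

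We place no restriction on models. A pointer that a formula does not follow may point anywhere, and a program variable may point into the middle of a structure.

\subsection{The Equivalence Theorem}

The \emph{type} of a configuration $(M,H)$ records which program variables are equal and which have their value in $H$. There are finitely many types.

\begin{theorem}[Equivalence Theorem]\label{thm:main}
Given separating formulas $\alpha$ and $\beta$, at least one of which is stratified, it is decidable whether $\alpha\simeq\beta$. More precisely, for each type it is decidable whether $\alpha$ and $\beta$ have the same tight models of that type. The answers are unchanged if only finite sets of locations are allowed.
\end{theorem}

The theorem follows from Theorem~\ref{thm:grammar} and Lemma~\ref{lem:translation} below.

\section{Reduction from Frame Logic to Cursor Grammars}\label{sec:grammars}

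\subsection{Cursor Grammars}

An \emph{address} of arity $k$ is a pair $(j,u)$ with $j\in[k]$ and $u\in[d]^*$. The addresses form a forest with roots $(j,\varepsilon)$, in which the $i$-th child of $(j,u)$ is $(j,ui)$. A \emph{prefix} is a finite set of addresses that is closed under taking parents. Its \emph{frontier} consists of the addresses outside it that are roots or children of its members.

Fix a set of labels $\Lambda$, which is the product of $D$ with a finite set. A set of tuples of labels is \emph{definable} if it is described by a Boolean combination of quantifier-free background formulas and tests on the finite components. A \emph{heaplet} $h$ is a map from a prefix to $\Lambda$, and $|h|$ is the size of that prefix.

\begin{definition}
A \emph{cursor grammar} has finitely many states $q$, each with an arity $k_q\ge0$, and finitely many rules. A rule for $q$ consists of
\begin{itemize}
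\item a weight $a\in\Q$, a prefix $P$ of arity $k_q$, and a definable set $\theta\subseteq\Lambda^P$, and
\item calls $(q_1,\bar u_1),\dots,(q_n,\bar u_n)$, where $\bar u_i$ is a tuple of $k_{q_i}$ frontier addresses of $P$, and no address occurs twice in $\bar u_1,\dots,\bar u_n$.
\end{itemize}
There is a start state, which is never called. In the rules for all other states, $P=\emptyset$ implies $n=0$.
\end{definition}

A \emph{derivation} from $q$ chooses a rule for $q$, a labeling of $P$ in $\theta$, and a derivation from each $q_i$. It yields the heaplet obtained by attaching the heaplet of the $i$-th subderivation with its roots at $\bar u_i$. Its weight is the product of the weights of its rules. Let $w_q(h)$ be the total weight of the finitely many derivations from $q$ that yield $h$. For a grammar $G$, let $w_G$ be this function for the start state.

A call \emph{forks} if two of its addresses lie below the same root. A grammar is \emph{stratified} if its states can be given natural numbers as ranks, so that no call increases the rank, while forking calls and calls from the start state decrease it.

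A \emph{context} $c$ for a state $p$ is a derivation from the start state in which exactly one call, to $p$, is left open. For the start state we use the empty context. We write $c[h]$ for the heaplet obtained by attaching $h$ at the addresses of the open call. A grammar $G$ is \emph{deterministic} if its rules have weight $1$ and
\[
w_G(c[h])=w_p(h)\qquad\text{for every context $c$ for $p$ and every heaplet $h$ of arity $k_p$.}
\]

\begin{theorem}\label{thm:grammar}
Let $G$ and $G'$ be cursor grammars whose start states have the same arity. Suppose that $G'$ is stratified, and that $G$ is stratified or deterministic. Then it is decidable whether $w_G=w_{G'}$.
\end{theorem}

We prove this in Section~\ref{sec:proofs}, and note one special case here. A \emph{synchronous tree substitution grammar} generates $k$-tuples of ranked trees. Each rule replaces a nonterminal by a $k$-tuple of tree fragments, whose nonterminal leaves are linked in groups with one leaf in each component. For $k=2$ these are essentially the linear nondeleting extended top-down tree transducers~\cite{maletti}. Such a rule is a rule of a cursor grammar over finitely many labels, and none of its calls fork.

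\begin{corollary}\label{cor:stsg}
Consider two $\Q$-weighted synchronous tree substitution grammars in which every rule contains a terminal symbol. It is decidable whether they give the same weight to every tuple of trees. In particular, equality of the generated relations is decidable for unambiguous grammars.
\end{corollary}

When all symbols have rank at most one, this is the decidability theorem of Harju and Karhum\"aki~\cite{hk}.

\subsection{Translation to Cursor Grammars}

\begin{lemma}\label{lem:translation}
For a separating formula $\varphi$ and a type $\tau$, one can compute a deterministic cursor grammar $G_{\varphi,\tau}$, which is stratified if $\varphi$ is. Two formulas $\alpha$ and $\beta$ have the same tight models of type $\tau$ iff $w_{G_{\alpha,\tau}}=w_{G_{\beta,\tau}}$. The same holds over finite sets of locations.
\end{lemma}

\begin{proof}
\emph{Runs.} The \emph{run} of $\varphi$ in a model is the tree obtained by following guards and bindings down to $\bot$ or to a leaf, and continuing in the same way with the body of each call in that leaf. The run is \emph{successful} if it is finite, does not reach $\bot$, and the locations read by its leaves, listed with repetitions, are pairwise distinct.

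A formula is true iff its run is successful, and in that case its support is the set of locations read. One direction is an induction on the fixpoint stage, and the other is an induction on the run. In both, (S1) shows that guards and bindings add nothing further to the support, and the occurrences of $*$ express exactly that the locations read are distinct.

\emph{Free models.} Number the named locations of $\tau$ as $1,\dots,k$. The \emph{status} of a location is its number if it is named, and $\bullet$ otherwise. Let $\Lambda=D\times([k]\cup\{\bullet\})^d$. The label of a location consists of its key and the statuses of its $d$ successors. Conversely, a labeling $\ell$ of all addresses of arity $k$ defines a \emph{free model} $M_\ell$. Its locations are the addresses, its named locations are the roots, and its keys are given by $\ell$. If the $i$-th status in $\ell(u)$ is $j\in[k]$, then $f_i(u)$ is root $j$. Otherwise $f_i(u)$ is the $i$-th child of $u$.

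Suppose that $\alpha$ and $\beta$ have the same free tight models of type $\tau$, and let $(M,H)$ be any tight model of $\alpha$ of that type. Define $e$ by sending root $j$ to the $j$-th named location of $M$, and the $i$-th child of $u$ to $f_i(e(u))$. Let $\ell(u)$ be the label of $e(u)$. Then $e:M_\ell\to M$ preserves fields, and it preserves the status of every location that can be reached from a root by pointers. Hence $e$ maps the run of any formula in $M_\ell$ onto its run in $M$.

It follows that the run of $\alpha$ in $M_\ell$ is successful, and reads a set $\tilde H$ that $e$ maps bijectively onto $H$. The configuration $(M_\ell,\tilde H)$ has type $\tau$, so the run of $\beta$ in $M_\ell$ is also successful and reads $\tilde H$. Since $e$ is injective on $\tilde H$, the configuration $(M,H)$ is a tight model of $\beta$. By symmetry, it suffices to compare free models.

Let $L(\varphi)$ be the set of restrictions of $\ell$ to $H$, over all free tight models $(M_\ell,H)$ of $\varphi$ of type $\tau$. These are heaplets, by (S1). A successful run depends only on the fields of the locations it reads. So $\alpha$ and $\beta$ have the same free tight models of type $\tau$ iff $L(\alpha)=L(\beta)$. A heaplet in just one of the two sets also gives a finite counterexample: keep its prefix and frontier, and redirect the pointers of the frontier to $\nil$.

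\emph{The grammar.} States are triples $(R,s,N)$. Here $s$ gives a status to each parameter of $R$, and $N\subseteq[k]$ is the set of named locations that the call will read. The state has one root for each parameter of status $\bullet$, and one for each member of $N$. The start state has $k$ roots, uses $\varphi$ as its body, and takes $N$ from $\tau$.

There is a rule of weight $1$ for each way of making the following choices:
\begin{enumerate}
\item a path through the body to a leaf;
\item a status for each variable bound on the path, such that the guards $x=v$ select this path, and the named locations read by the leaf are distinct members of $N$;
\item a distribution of the remaining members of $N$ among the calls of the leaf.
\end{enumerate}
A parameter of status $\bullet$ has its own root as address. A variable of status $j\in N$ has the root for $j$. A variable of status $\bullet$ that is bound by $y=f_i(x)$ has the $i$-th child of the address of $x$. The prefix $P$ consists of the addresses read by the leaf. The set $\theta$ imposes the chosen statuses and the outcomes of the data guards. Each call receives the addresses of its arguments of status $\bullet$, and the roots for its share of $N$.

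By (S1) and (S2), $P$ is a prefix and the calls receive distinct frontier addresses. By (S3), the condition on empty prefixes holds. If two addresses of a call lie below the same root, then they belong to bound variables that descend from the unique variable read at that root. So the call forks in $\varphi$ too, and stratification is preserved.

A derivation that yields $h$ spells out a successful run, reading exactly the prefix of $h$, in every free model that extends $h$. Conversely, a successful run of type $\tau$ in a free model determines all three choices at each of its nodes. Runs are unique, so $w_{G_{\varphi,\tau}}$ is the indicator function of $L(\varphi)$.

Finally, let $c$ be a context for $p=(R,s,N)$, and suppose that $c[h]\in L(\varphi)$. Outside the open call, the run on $c[h]$ consults only labels fixed by $c$, so it follows $c$. The open call must therefore read exactly $h$. The named locations it reads are those required by $\tau$ and not read by $c$, and these form $N$. Hence the derivations of $c[h]$ are exactly the completions of $c$ by derivations of $h$ from $p$. This proves determinism.
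\end{proof}

\section{A Zero Test over Polycyclic Groups}\label{sec:zero}

\subsection{Contracting Equations}

A group is \emph{poly-$\Z$} if it is trivial or has a poly-$\Z$ normal subgroup with quotient $\Z$. Finite direct products of such groups are poly-$\Z$.

Let a poly-$\Z$ group $\Delta$ act by automorphisms on a field $\F$ of characteristic zero, and coefficientwise on the field $\F((z))$ of Laurent series. Let $K\subseteq\F((z))$ be a $\Delta$-stable subfield that contains $z$. We assume that these data are \emph{effective}: elements of $\Delta$, $\F$, and $K$ have finite names, from which we can compute the operations, the action, equality, and Laurent expansions. Put
\[
O=K\cap\F[[z]],\qquad A=O[\,y_{i,\delta}: i\in[n],\ \delta\in\Delta\,].
\]
The group acts on $A$ through the coefficients and by $\delta\, y_{i,\epsilon}=y_{i,\delta\epsilon}$. For $r\in A$ and $F\in\F[[z]]^n$, let $r(F)$ be the result of substituting $\delta F_i$ for each $y_{i,\delta}$. Then $(\delta r)(F)=\delta(r(F))$.

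Given $c_i\in O$ and $Q_i\in A$, the equations
\begin{equation}\label{eq:system}
F_i=c_i+z\,Q_i(F)\qquad(i\in[n])
\end{equation}
have a unique solution in $\F[[z]]^n$, whose coefficients can be computed by iteration.

\begin{theorem}[Zero Test]\label{thm:zero}
Given a system~\eqref{eq:system} with solution $F$, and given $r\in A$, it is decidable whether $r(F)=0$.
\end{theorem}

We use two standard facts.
\begin{itemize}
\item[(F1)] If a poly-$\Z$ group $\Delta$ acts on a commutative Noetherian ring $C$, then the skew group ring $C\rtimes\Delta$ is left Noetherian (\cite{hall}, \cite[Theorem~1.5.12]{mcconnell}). Its elements are finite sums $\sum a_\delta\delta$, with the multiplication rule $\delta a=\delta(a)\delta$.
\item[(F2)] Let $L$ be the localization at a prime of a polynomial ring over a field of characteristic zero, and let $\mm$ be its maximal ideal. If $h\in\mm$ and all partial derivatives of $h$ lie in $\mm$, then $h\in\mm^2$. This is the injectivity of the conormal map for a separable residue field~\cite[Corollary~16.13]{eisenbud}. It holds with infinitely many variables, because $h$ involves only finitely many.
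\end{itemize}

\subsection{A Finite Basis Lemma}

\begin{lemma}\label{lem:basis}
Let a poly-$\Z$ group $\Delta$ act on an arbitrary field $K$, and as above on $C=K[\,y_{i,\delta}:i\in[n],\ \delta\in\Delta\,]$. For every $\Delta$-stable prime ideal $\pp$ of $C$, there is a finite set $B\subseteq\pp$ whose translates $\Delta B$ generate $\pp C_\pp$.
\end{lemma}

\begin{proof}
We use induction on the construction of $\Delta$, for all $K$ and $n$ at once. For the trivial group, this is Hilbert's basis theorem. Otherwise, let $\Delta'$ be a poly-$\Z$ normal subgroup, and let the coset of $t$ generate $\Delta/\Delta'\cong\Z$.

For an interval $J\subseteq\Z$, let $C_J$ be the polynomial ring over $K$ in the variables $y_{i,\delta}$ with $\delta\in t^j\Delta'$ for some $j\in J$. Let $\pp_J=\pp\cap C_J$, and let $E_J$ be the fraction field of $C_J/\pp_J$. The group $\Delta'$ acts on all of these.

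Put $E=E_{(-\infty,-1]}$, and let $\bar y$ be the variables of $C_{\{0\}}$. The image of $\pp_{(-\infty,0]}$ generates a $\Delta'$-stable prime $\qq$ of $E[\bar y]$, whose preimage in $C_{(-\infty,0]}$ is $\pp_{(-\infty,0]}$. Apply the induction hypothesis over $E$ and clear denominators. We obtain $m\ge0$ and a finite set $B\subseteq\pp_{[-m,0]}$ such that $\Delta'B$ generates $\qq E[\bar y]_\qq$. The variables of $C_{[-m,0]}$ form finitely many free $\Delta'$-orbits. So, by the induction hypothesis over $K$, we can enlarge $B$ until $\Delta'B$ also generates $\pp_{[-m,0]}$ after localization at that prime.

Let $\mathfrak a$ be the ideal of $C_\pp$ generated by $\Delta B$. We show that $\pp_{[-l,0]}\subseteq\mathfrak a$ for all $l\ge m$. This suffices, since $\mathfrak a$ is $\Delta$-stable and every element of $\pp$ has a translate in some $\pp_{[-l,0]}$. The case $l=m$ holds by the choice of $B$. Let $l>m$ and $r\in\pp_{[-l,0]}$. In $E[\bar y]$ there is an identity
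\[
s\,r=\sum_j a_j\,(\delta_jb_j)\qquad\text{with } s\notin\qq,\ \delta_j\in\Delta',\ b_j\in B .
\]
The polynomials $r$ and $\delta_jb_j$ have their coefficients in the subfield $E'=E_{[-l,-1]}$. Expand $s$ and the $a_j$ along a basis of $E$ over $E'$. Some component of $s$ lies outside $\qq$, and taking that component gives an identity of the same form in $E'[\bar y]$. Clearing denominators, we get $s'\in C_{[-l,0]}\setminus\pp$ such that $s'r$ lies in the ideal generated by $\Delta'B$ and $\pp_{[-l,-1]}$. By induction on $l$, we have $\pp_{[-l,-1]}=t^{-1}\pp_{[-l+1,0]}\subseteq\mathfrak a$. Hence $r\in\mathfrak a$.
\end{proof}

\subsection{Proof of the Zero Test}

If $r(F)\ne0$, we discover this by computing coefficients. It therefore suffices to give finite, checkable certificates for $r(F)=0$. A certificate will strengthen $r(F)=0$ to finitely many identities that can be proved together by induction on the power of $z$.

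For $a\in A$, let $\ord(a)\in\mathbb N\cup\{\infty\}$ be the order in $z$ of $a(F)$. Note that $\ord(\delta a)=\ord(a)$. Let $I$ be the ideal of $A$ generated by all translates of the polynomials $y_{i,1}-c_i-zQ_i$. Its elements vanish at $F$.

A \emph{certificate} for $r$ is a finite set $B\subseteq A$ that contains $r$, together with, for each $b\in B$, an explicit congruence
\begin{equation}\label{eq:cert}
s\,b\;\equiv\;\sum_j a_j\,b_j+\sum_l a'_l\,b'_l\,b''_l\pmod I ,
\end{equation}
where $s,a_j,a'_l\in A$ and $b_j,b'_l,b''_l\in\Delta B$, and a number $e\in\mathbb N$ such that
\[
\ord(s)=e,\qquad \ord(a_j)>e\ \text{ for all } j,\qquad \ord(\hat b)>e\ \text{ for all }\hat b\in B .
\]
The congruence comes with its multipliers for the generators of $I$, so it can be checked using equality in $K$. The other conditions involve finitely many coefficients.

\smallskip
\emph{Soundness.} Suppose that $m=\min_{b\in B}\ord(b)$ is finite, and consider~\eqref{eq:cert} for some $b$ of order $m$. The left side has order $e+m$. Each linear term has order greater than $e+m$. Each quadratic term has order at least $2m$, which exceeds $e+m$ because $m>e$. This is a contradiction, so all members of $B$ vanish at $F$.

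\smallskip
\emph{Completeness.} Let $\pp=\{a\in A: a(F)=0\}$, a $\Delta$-stable prime, and suppose that $r\in\pp$. We first observe that
\begin{equation}\label{eq:contract}
\pp\subseteq I+z\pp .
\end{equation}
Indeed, take $b\in\pp$ and replace each $y_{i,\delta}$ by $\delta c_i+z\,\delta Q_i$. This gives $b\equiv b_0+zb_1\pmod I$ with $b_0\in O$ and $b_1\in A$. Evaluating at $F$ gives $b_0=-z\,b_1(F)$. So $b_0/z\in O$, and $b_0/z+b_1\in\pp$.

Since $\pp\cap O=0$, the ring $A_\pp$ is a localization at a prime of the polynomial ring over $K$. Let $\mm$ be its maximal ideal. By Lemma~\ref{lem:basis}, after clearing powers of $z$, there is a finite $B_1\subseteq\pp$ such that $\Delta B_1$ generates $\mm$.

Evaluation at $F$ identifies the residue field of $A_\pp$ with a $\Delta$-stable subfield $E$ of $\F((z))$. The ring $O_E=E\cap\F[[z]]$ is a discrete valuation ring, and hence Noetherian. For $a\in A_\pp$, define the gradient
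\[
\nabla a=\Big(\sum_{\delta\in\Delta}\frac{\partial a}{\partial y_{i,\delta}}(F)\cdot\delta\Big)_{i\in[n]} .
\]
We have $\nabla(\delta a)=\delta\cdot\nabla a$, and $\nabla a\in(O_E\rtimes\Delta)^n$ when $a\in A$. By (F1), the left submodule generated by $\nabla\pp$ is generated by $\nabla B_2$ for some finite $B_2\subseteq\pp$.

Put $B=B_1\cup B_2\cup\{r\}$, and let $b\in B$. By~\eqref{eq:contract}, we have $b\equiv z\tilde b\pmod I$ for some $\tilde b\in\pp$. Write $\nabla\tilde b=\sum_j u_j\nabla b_j$ with $u_j\in O_E$ and $b_j\in\Delta B_2$, and lift each $u_j$ to $\tilde u_j\in A_\pp$. The element $\tilde b-\sum_j\tilde u_jb_j$ lies in $\mm$. Its gradient is zero by the product rule, since $b_j(F)=0$. By (F2) it lies in $\mm^2$, so
\[
\tilde b=\sum_j\tilde u_j\,b_j+\sum_l\tilde u'_l\,b'_l\,b''_l\qquad\text{with }\tilde u'_l\in A_\pp\text{ and }b'_l,b''_l\in\Delta B_1 .
\]
Multiply by $zs$, where $s\in A\setminus\pp$ is a common denominator. This gives~\eqref{eq:cert} with $a_j=zs\tilde u_j$. The order $e$ of $s$ is finite, and $\ord(a_j)>e$ because $u_j\in O_E$. All members of $B$ have infinite order. We have found a certificate, which proves Theorem~\ref{thm:zero}. \qed

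\section{Deciding Equivalence of Cursor Grammars: Proofs}\label{sec:proofs}

\subsection{Trees Inside a Polycyclic Group}

Let $\eta$ be the larger root of $X^2-(2d+2)X+1$. Then $\eta>2d+1$, the additive group of $\Z[\eta]$ is $\Z^2$, and $\eta^{-1}\in\Z[\eta]$. Let $\Gamma=\Z[\eta]\times\Z$, with the product
\[
(a,n)(a',n')=(a+\eta^na',\,n+n').
\]
This is a poly-$\Z$ group. We call $n$ the \emph{level} of $(a,n)$. For $i\in[d]$ let $g_i=(i,1)$, and for a word $u=i_1\cdots i_m$ let $g_u=g_{i_1}\cdots g_{i_m}$. The \emph{cone} of $\gamma\in\Gamma$ is $\{\gamma g_u:u\in[d]^*\}$.

Each cone is a copy of the $d$-ary tree. Two cones can overlap without being nested, but such overlaps disappear when we cut at a high enough level.

\begin{lemma}\label{lem:cones}
The map $u\mapsto g_u$ is injective. Moreover, given finitely many cones, one can compute $n_0$ such that for all $n\ge n_0$, distinct elements of level $n$ in these cones have disjoint cones.
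\end{lemma}

\begin{proof}
Suppose that $(a,p)g_u=(a',p')g_{u'}$. Let $i_t$ be the letter of $u$ that leads from level $t$ to level $t+1$, or $0$ if there is none. Define $i'_t$ from $u'$ in the same way. Then $a-a'=\sum_t(i'_t-i_t)\eta^t$. If $T$ is the largest index with $i_T\ne i'_T$, then
\[
|a-a'|\;\ge\;\eta^T-d\sum_{t<T}\eta^t\;\ge\;\eta^T/2 .
\]
When $(a,p)=(a',p')$ there is no such $T$, which proves injectivity.

For the second claim, choose $n_0$ above the levels of the roots of the given cones, with $\eta^{n_0}>2|a-a'|$ for all pairs $(a,p),(a',p')$ of these roots. Suppose that two elements of level $n\ge n_0$ in the given cones have a common descendant. By the inequality, the two words leading to it agree from level $n$ on. Canceling this common suffix shows that the two elements are equal.
\end{proof}

\subsection{The Series of a Grammar}

Let $\Omega=\mathbb N\times\Gamma$ be the set of \emph{cells}. It consists of countably many copies of $\Gamma$, and levels and cones are taken within each copy. A \emph{valuation} $\mu$ assigns to each cell $\omega$ a finitely supported function $\mu_\omega:\Lambda\to\Q$. For a definable $\theta\subseteq\Lambda^m$ and distinct cells $\omega_1,\dots,\omega_m$, define a function of $\mu$ by
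\[
W_\theta(\omega_1,\dots,\omega_m)=\sum_{\bar a\in\theta}\ \prod_{i=1}^m\mu_{\omega_i}(a_i).
\]
Let $\W$ be the $\Q$-algebra generated by these functions. Permutations of $\Omega$ act on it by renaming cells.

\begin{lemma}\label{lem:weights}
The algebra $\W$ is an integral domain, and equality in it is decidable.
\end{lemma}

\begin{proof}
Valuations form a vector space over $\Q$, and elements of $\W$ are polynomial on each finite-dimensional subspace. Two nonzero elements are both nonzero on some subspace of dimension at most two, and so is their product.

An element is zero iff each of its components that are homogeneous in every $\mu_\omega$ is zero. Such a component has the form $\sum_{\bar a}g(\bar a)\prod_i\mu_{\omega_i}(a_i)$, where the $\omega_i$ may repeat and $g$ is a rational combination of indicator functions of definable sets. Sum $g$ over the permutations of its arguments that preserve the tuple $(\omega_i)_i$. Comparing coefficients of monomials, the component is zero iff this sum is identically zero. We decide this by testing the Boolean combinations of the definable sets involved for satisfiability.
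\end{proof}

A \emph{placement} of arity $k$ is a map $\pi$ from the addresses of arity $k$ to $\Omega\cup\Lambda\cup\{\off\}$ with two properties. First, no cell is used twice. Second, for all but finitely many addresses $u$, the value $\pi(u)$ is a cell and, for each $i$, the $i$-th child of $u$ is placed at $\pi(u)g_i$. Placements have finite descriptions. The \emph{standard} placement sends $(j,u)$ to the cell $(j,g_u)$.

For a label $a$ let $\mu_a$ be the indicator function of $a$, and let $\mu_\off=0$. Thus placing an address at $a$ fixes its label, and placing it at $\off$ forbids reading it. For a function $w$ from heaplets to $\Q$, define
\[
w^\pi=\sum_h w(h)\,z^{|h|}\prod_{u\in\operatorname{dom}h}\mu_{\pi(u)}(h(u)).
\]
For each valuation, every coefficient is a finite sum. If $\pi$ is standard, then distinct heaplets give distinct monomials, so $w^\pi$ determines $w$.

Let $\pi_{\bar u}$ be the placement whose $i$-th tree is the restriction of $\pi$ to the subtree at $u_i$. By the definition of derivations,
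\begin{equation}\label{eq:rules}
w_q^\pi=\sum_{\text{rules for }q}a\,z^{|P|}\,W_\theta(\pi(P))\prod_{i=1}^n w_{q_i}^{\pi_{\bar u_i}} .
\end{equation}
The factor $W_\theta(\pi(P))$ lies in $\W$ even when some of its arguments are labels or $\off$, because each label is definable. Hence $w_q^\pi\in\W[[z]]$, and its coefficients are computable. We call $w^\pi_q$ a \emph{placed series} of $q$.

\subsection{Stratified Grammars}

Fix finitely many stratified grammars. Let $S_r$ be the subring of $\W[[z]]$ generated by $\W$, by $z$, and by all placed series of states of rank less than $r$. Its elements are given as polynomial expressions in these generators.

\begin{proposition}\label{prop:placed}
For every $r$, it is decidable whether an element of $S_r$ is zero.
\end{proposition}

\begin{proof}
For $S_0=\W[z]$ this is Lemma~\ref{lem:weights}. Assume the claim for $S_r$, and consider an expression for an element of $S_{r+1}$.

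\emph{Step 1: separating the cones.} The cells used in the expression lie in a finite set together with finitely many cones. Choose a level $n$ that is above this finite set and is large enough for Lemma~\ref{lem:cones}. Only finitely many cells of level less than $n$ are used. All other cells that are used lie in the pairwise disjoint cones of some cells $\omega_1,\dots,\omega_m$ of level $n$. Rename $\omega_jg_u$ to $(j,g_u)$, and rename the cells of lower level injectively into $\{0\}\times\Gamma$. An injective renaming does not affect whether the expression is zero.

After this renaming, every placement $\pi$ in the expression is \emph{normal}, in the following sense. There is a prefix $T$ that $\pi$ maps into $(\{0\}\times\Gamma)\cup\Lambda\cup\{\off\}$, and the subtree at each frontier address of $T$ is placed as $u\mapsto(j,g_u)$ for some $j\in[m]$. Since no cell is used twice, distinct frontier addresses use distinct copies $j$.

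\emph{Step 2: a finite system.} Let $\Delta=\Gamma^m$ act on the copies $1,\dots,m$ by left multiplication, and trivially on the other copies. Left multiplication commutes with right multiplication by the $g_i$. So $\Delta$ maps placements to placements, $\delta(w_q^\pi)=w_q^{\delta\pi}$, and $S_r$ is $\Delta$-stable.

Consider~\eqref{eq:rules} for a state $q$ of rank $r$ and a normal placement $\pi$ with prefix $T$. Calls to states of lower rank contribute factors in $S_r$. A call $(q',\bar u)$ to a state of rank $r$ does not fork, so the addresses in $\bar u$ lie below distinct roots. Hence each copy $j\in[m]$ is used below at most one of them.

If $u_i\notin T$, then the subtree at $u_i$ is placed as $u\mapsto(j,\gamma g_u)$ for some $j$ and $\gamma$, and we set $\delta_j=\gamma$. We set the remaining components of $\delta\in\Delta$ to the identity. Then $\pi_{\bar u}=\delta\pi'$ for a normal placement $\pi'$, and the call contributes the factor $\delta(w_{q'}^{\pi'})$.

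Each tree of $\pi'$ is either of the form $u\mapsto(j,g_u)$ with $j\in[m]$, or is the restriction of $\pi$ to the subtree at an address in $T$. So, starting from the placements in the expression and repeating this step, we meet only finitely many pairs $(q,\pi)$. We take their series as unknowns. A rule with $P=\emptyset$ calls no state of rank $r$, so every term of~\eqref{eq:rules} that contains an unknown has a factor $z$. We have obtained a system of the form~\eqref{eq:system}, with coefficients in $S_r$.

\emph{Step 3: the zero test.} Let $\F$ and $K$ be the fraction fields of $\W$ and $S_r$. They are effective by Lemma~\ref{lem:weights} and the induction hypothesis. Our expression is a polynomial over $S_r$ in the unknowns, so Theorem~\ref{thm:zero} decides whether it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grammar}}

If both grammars are stratified, apply Proposition~\ref{prop:placed} to $w_G^\pi-w_{G'}^\pi$ for the standard placement $\pi$.

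Now suppose that $G$ is deterministic. The idea is that if the two grammars are equivalent, then $G'$ tells us the meaning of every state of $G$, and we only need to check that these meanings satisfy the rules of $G$.

Remove from $G$ all rules and non-start states that occur in no derivation from the start state. The usual marking algorithm does this, since satisfiability of each $\theta$ is decidable and calls concern disjoint sets of addresses. For each remaining state $p$, find a context $c_p$ by enumeration, and define
\[
b_p(h)=w_{G'}(c_p[h]).
\]
For the start state, this function is $w_{G'}$.

We claim that $w_G=w_{G'}$ iff the functions $b_p$, in place of the $w_p$, satisfy the equations~\eqref{eq:rules} of $G$ for standard placements. If $w_G=w_{G'}$, then $b_p=w_p$ by determinism, so the equations hold. Conversely, suppose that they hold. Comparing monomials, the $b_p$ satisfy the recurrences on heaplets that define the $w_p$. By induction on $|h|$ we get $b_p(h)=w_p(h)$ for the non-start states, and then for the start state. This proves the claim.

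It remains to decide these equations. They involve series $b_p^\pi$ for placements $\pi$ with values in $\Omega$. Let $C$ be the prefix labeled by $c_p$, and let $\bar u$ be the addresses of its open call. For $C'\subseteq C$, define a placement $\pi[C']$ as follows.
\begin{itemize}
\item Addresses in $C'$ are placed at their labels in $c_p$, and addresses in $C\setminus C'$ at $\off$.
\item The subtrees at $\bar u$ are placed according to $\pi$.
\item The other frontier addresses of $C$ are placed at $\off$, and the subtrees of their children are placed on cones in unused copies of $\Gamma$.
\end{itemize}
Inclusion--exclusion cancels the heaplets that omit some address of $C$, and those that remain are exactly the heaplets $c_p[h]$. Thus
\[
z^{|C|}\,b_p^\pi=\sum_{C'\subseteq C}(-1)^{|C\setminus C'|}\,w_{G'}^{\pi[C']} .
\]
After multiplication by a power of $z$, each equation is therefore a polynomial identity over $\W[z]$ between placed series of $G'$. Proposition~\ref{prop:placed} decides it. This proves Theorem~\ref{thm:grammar}, and with it Theorem~\ref{thm:main}. \qed

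\section{Programs and Weakest Tightest Preconditions}\label{sec:programs}

A \emph{block} is built from the commands $x:=y$, $x:=y.f_i$, $x.f_i:=y$, and $\mathsf{free}(x)$, using sequencing and conditionals on equalities between program variables. Accessing or freeing a location outside the allocated set is a fault. Following~\cite{fl}, $\alpha$ is a \emph{weakest tightest precondition} of $\beta$ for $S$ if the tight models of $\alpha$ are exactly the configurations from which $S$ runs, without a fault, to a tight model of $\beta$. Since blocks do not allocate, our configurations omit the pool of unallocated locations used in~\cite{fl}.

\begin{theorem}\label{thm:wtp}
Given a block $S$ and separating formulas $\alpha$ and $\beta$, at least one of which is stratified, it is decidable whether $\alpha$ is a weakest tightest precondition of $\beta$ for $S$.
\end{theorem}

\begin{proof}
Add to $V$ a fresh variable for the result of each lookup, and fix a type over the enlarged set. Execute $S$ symbolically until it ends or faults, letting each lookup return its fresh variable. The type determines the branches taken and whether a fault occurs. If a lookup reads a field that was written earlier, we discard the type unless it agrees with the last such write. Every other successful lookup yields an \emph{assumption} $f_i(v)=v'$ about the initial heap, where the type says that $v$ is allocated. Every configuration can be extended to the fresh variables so that its type is retained and the assumptions of that type hold. It therefore suffices to treat each retained type under its assumptions.

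We construct a separating formula $\beta'$ that describes the exact precondition in this case. If the execution faults, let $\beta'=\bot$. Otherwise, transform $\beta$ and its definitions as follows.
\begin{enumerate}
\item Replace each program variable by the variable that denotes its final value.
\item For each field $f_i(v)$ that was overwritten, with final value $v'$, replace every binding $\exists y:y=f_i(x).\,\varphi$, from the inside out, by
\[
\ite(x=v:\ \varphi[v'/y],\ \exists y:y=f_i(x).\,\varphi).
\]
\item For each freed location $v$, add $\acc(v)$ to every leaf of the top-level body.
\item Replace every leaf that reads the same variable twice by $\bot$.
\end{enumerate}
After the first two steps, the run of the new formula in the initial model reads the same locations as the run of $\beta$ in the final model. The third step accounts for the freed locations. The last step removes only false leaves. By (S1), these include all leaves where the substitutions have violated (S2) or created a new fork. So $\beta'$ is separating, and it is stratified if $\beta$ is.

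Finally, we build each assumption $f_i(v)=v'$ into both $\alpha$ and $\beta'$. Before every leaf, and for every variable $x$ that it reads, insert guards that lead to $\bot$ when $x=v$ and $f_i(x)\ne v'$. We bind $f_i(x)$ for this purpose unless the path already does so. A successful run of the given type reads $v$, so exactly the tight models that satisfy the assumption survive. No call is changed. Theorem~\ref{thm:main} now compares the two formulas at this type.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Boundary of Decidability}

The following proposition adapts the classical reduction for two-tape automata~\cite{rabinscott}. It shows that Theorems~\ref{thm:main} and~\ref{thm:wtp} cannot be obtained from a decision procedure for entailment, and that both separation and guarded choice are needed.

\begin{proposition}
Suppose that $|D|\ge2$. For separating formulas $\alpha,\beta,\chi$ without forks, each of the following is undecidable: whether $\alpha$ entails $\beta$, whether $\alpha\wedge\beta\simeq\chi$, and whether $\alpha\vee\beta\simeq\chi$.
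\end{proposition}

\begin{proof}
Take an instance of Post's correspondence problem, given by morphisms $g$ and $g'$ into binary words, and code indices by binary blocks of equal length. Let $\mathit{img}_g$ say that $x$ and $y$ are disjoint lists, that $x$ spells a nonempty index word $u$, and that $y$ spells $g(u)$. Let $\mathit{nimg}_g$ say that they are disjoint lists for which this fails. Both can be defined without forks by comparing the lists block by block. At the first discrepancy, $\mathit{nimg}_g$ checks that the remainders are disjoint lists. Each of the following holds iff the instance has no solution:
\[
\mathit{img}_g\text{ entails }\mathit{nimg}_{g'},\qquad
\mathit{img}_g\wedge\mathit{img}_{g'}\simeq\bot,\qquad
\mathit{nimg}_g\vee\mathit{nimg}_{g'}\simeq\mathit{list}(x)*\mathit{list}(y).\qedhere
\]
\end{proof}

Entailment is validity of a triple whose program assigns to an unused variable, so validity of triples is undecidable as well.

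\subsection{What Remains Open}

We have not settled equivalence when \emph{both} formulas recurse through forks. In Step~2 of Proposition~\ref{prop:placed}, one group element moves one cursor back to the root of its copy. Two cursors in the same copy have infinitely many relative positions, so the system is no longer finite.

Our procedure searches for a certificate whose existence rests on Noetherianity, and we obtain no complexity bound. The fragment also does not pass data values between calls, or compare two local pointers. Sortedness over unbounded keys and the back pointers of doubly linked lists are therefore outside it.

\section{Related Work}\label{sec:related}

Frame Logic, its program logic, and weakest tightest preconditions are due to Murali et al.~\cite{fl}. Later work automates reasoning in FL by a method that is complete for a first-order semantics of recursive definitions~\cite{focomplete}, building on natural proofs~\cite{natural}. Lemma synthesis~\cite{fossil} addresses the gap between that semantics and least fixpoints. These methods accept richer specifications than ours, but they are not decision procedures.

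Entailment in separation logic is decidable for inductive definitions that are progressing, connected, and established~\cite{irs,kmz}, and for some extensions~\cite{eip}. The definitions of~\cite{irs} can express back pointers, which ours cannot. They translate to monadic second-order logic, so they cannot express $\mathit{same}$ or $\mathit{eq}$ from Example~\ref{ex:defs}. Single-pass restrictions have also led to decidable verification of list transformers~\cite{alurcerny} and of memory safety~\cite{mathur}.

Decidable equivalence alongside undecidable inclusion is familiar from deterministic two-tape automata~\cite{bird}, multitape automata~\cite{hk,worrell}, and pushdown automata~\cite{senizergues}. Relations on trees generated by grammars like ours have been studied as rational tree relations~\cite{raoult} and as extended tree transductions~\cite{maletti}. To our knowledge, Corollary~\ref{cor:stsg} was not previously known. The closest result on trees is that of Seidl, Maneth, and Kemper~\cite{smk}, who decide equivalence of deterministic top-down tree-to-string transducers. We follow them in searching for an algebraic inductive invariant in parallel with a counterexample. In their setting both transducers recurse over one common input tree, so the invariant is an ideal in finitely many variables. Our two formulas share no recursion, and our invariants involve infinitely many shifts of the unknowns.

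Several other ingredients have precedents. Comparing read-once computations through polynomials goes back to Blum, Chandra, and Wegman~\cite{bcw}. Equivalence tests that restrict only one of two deterministic grammars appear in~\cite{hhy}. For free abelian groups, Lemma~\ref{lem:basis} belongs to the classical finiteness theory of difference algebra~\cite{cohn,levin}. Van der Hoeven and Pogudin~\cite{vdhp} give a zero test for power series with one difference operator, which acts by substitution. Noetherianity of polycyclic group rings is due to Hall~\cite{hall}, and the existence of free subsemigroups in polycyclic groups of exponential growth is due to Rosenblatt~\cite{rosenblatt}.

\section{Conclusions}\label{sec:conclusions}

We have shown that equivalence of separating Frame Logic formulas is decidable when one of them is stratified, and that weakest tightest preconditions of blocks can be checked under the same condition. These results hold for the least fixpoint semantics, need no lemmas from the user, and apply to relational properties of lists and trees for which entailment is undecidable. The main questions left are whether stratification can be dropped on both sides, and whether the certificates can be bounded in size.

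\begin{thebibliography}{99}
\small

\bibitem{alurcerny} R.~Alur and P.~\v{C}ern\'y. Streaming transducers for algorithmic verification of single-pass list-processing programs. In \emph{POPL}, 2011.

\bibitem{antonopoulos} T.~Antonopoulos, N.~Gorogiannis, C.~Haase, M.~Kanovich, and J.~Ouaknine. Foundations for decision problems in separation logic with general inductive predicates. In \emph{FoSSaCS}, 2014.

\bibitem{bird} M.~Bird. The equivalence problem for deterministic two-tape automata. \emph{J. Comput. Syst. Sci.} 7, 1973.

\bibitem{bcw} M.~Blum, A.~K. Chandra, and M.~N. Wegman. Equivalence of free Boolean graphs can be decided probabilistically in polynomial time. \emph{Inf. Process. Lett.} 10, 1980.

\bibitem{cohn} R.~M. Cohn. \emph{Difference Algebra}. Interscience, 1965.

\bibitem{eip} M.~Echenim, R.~Iosif, and N.~Peltier. Unifying decidable entailments in separation logic with inductive definitions. In \emph{CADE}, 2021.

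\bibitem{eisenbud} D.~Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem{hall} P.~Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc.} (3) 4, 1954.

\bibitem{hk} T.~Harju and J.~Karhum\"aki. The equivalence problem of multitape finite automata. \emph{Theor. Comput. Sci.} 78, 1991.

\bibitem{hhy} M.~A. Harrison, I.~M. Havel, and A.~Yehudai. On equivalence of grammars through transformation trees. \emph{Theor. Comput. Sci.} 9, 1979.

\bibitem{vdhp} J.~van der Hoeven and G.~Pogudin. A zero test for $\sigma$-algebraic power series. In \emph{ISSAC}, 2021.

\bibitem{irs} R.~Iosif, A.~Rogalewicz, and J.~\v{S}im\'a\v{c}ek. The tree width of separation logic with recursive definitions. In \emph{CADE}, 2013.

\bibitem{kmz} J.~Katelaan, C.~Matheja, and F.~Zuleger. Effective entailment checking for separation logic with inductive definitions. In \emph{TACAS}, 2019.

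\bibitem{levin} A.~Levin. \emph{Difference Algebra}. Springer, 2008.

\bibitem{natural} C.~L\"oding, P.~Madhusudan, and L.~Pe\~na. Foundations for natural proofs and quantifier instantiation. In \emph{POPL}, 2018.

\bibitem{maletti} A.~Maletti. Survey: Weighted extended top-down tree transducers, Part I: Basics and expressive power. \emph{Acta Cybernetica}, 2011.

\bibitem{mathur} U.~Mathur, A.~Murali, P.~Krogmeier, P.~Madhusudan, and M.~Viswanathan. Deciding memory safety for single-pass heap-manipulating programs. In \emph{POPL}, 2020.

\bibitem{mcconnell} J.~C. McConnell and J.~C. Robson. \emph{Noncommutative Noetherian Rings}. Revised edition, AMS, 2001.

\bibitem{focomplete} A.~Murali, H.~Balakrishnan, A.~Councilman, and P.~Madhusudan. FO-complete program verification for heap logics. arXiv:2601.06719.

\bibitem{fossil} A.~Murali, L.~Pe\~na, E.~Blanchard, C.~L\"oding, and P.~Madhusudan. Model-guided synthesis of inductive lemmas for FOL with least fixpoints. In \emph{OOPSLA}, 2022.

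\bibitem{fl} A.~Murali, L.~Pe\~na, C.~L\"oding, and P.~Madhusudan. A first-order logic with frames. In \emph{ESOP}, 2020. Extended version in \emph{ACM Trans. Program. Lang. Syst.} 45, 2023.

\bibitem{rabinscott} M.~O. Rabin and D.~Scott. Finite automata and their decision problems. \emph{IBM J. Res. Dev.} 3, 1959.

\bibitem{raoult} J.-C. Raoult. Rational tree relations. \emph{Bull. Belg. Math. Soc.} 4, 1997.

\bibitem{reynolds} J.~C. Reynolds. Separation logic: A logic for shared mutable data structures. In \emph{LICS}, 2002.

\bibitem{rosenblatt} J.~M. Rosenblatt. Invariant measures and growth conditions. \emph{Trans. Amer. Math. Soc.} 193, 1974.

\bibitem{smk} H.~Seidl, S.~Maneth, and G.~Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. \emph{J. ACM} 65, 2018.

\bibitem{senizergues} G.~S\'enizergues. $L(A)=L(B)$? Decidability results from complete formal systems. \emph{Theor. Comput. Sci.} 251, 2001.

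\bibitem{worrell} J.~Worrell. Revisiting the equivalence problem for finite multitape automata. In \emph{ICALP}, 2013. arXiv:1303.6704.

\end{thebibliography}

\end{document}
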